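# Tuning the scattering length of shielded molecules independently of their dipolar length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak coherent coupling between two internal states of a microwave-shielded molecule, such as two vibrational levels, creates a long-range well whose depth can be varied at fixed dipolar length. We treat this scheme in adimensional form, for a large rescaled rotational constant $\tilde B$. When the rotational frequencies of the two states differ enough, we prove that the scattering length passes through a resonance and takes every real value. The dipolar length meanwhile stays at a chosen value, which can be zero. We also prove that the decay of a trapped pair is exponentially small in $\tilde B^{1/6}$, on resonance as well as off resonance. This bound includes all partial waves and holds for any short-range loss mechanism. Both a resonant contact interaction and a vanishing interaction thus become accessible with the shield on. The required condition is met by NaCs.

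---

Much of the versatility of ultracold atoms comes from Fano-Feshbach resonances [1]. They set the scattering length $a$ to any value and leave the long-range forces unchanged. One can therefore prepare an ideal gas with $a=0$, a unitary gas with $|a|=\infty$, or a dipolar gas with a chosen ratio of contact to dipolar interaction.

Molecules must first be shielded from short-range losses. Lassablière and Quéméner [2] and Karman and Hutson [3] showed numerically that a blue-detuned, circularly polarized microwave does this. Reference [2] also found that for $\tilde B>10^8$ the field-linked states [4] of the shield produce resonances in $a$. Resonances of this type have since been observed [5]. The dipolar tail of the shield can be compensated by a static field [6] or by a second microwave [7], which led to Bose-Einstein condensation [8]. Recent schemes combine very low losses with wide ranges of $a$ and of the dipolar length $a_d$ [7,9–12].

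In these schemes, however, the attraction that lowers $a$ is the dipolar tail itself. At $a_d=0$ the potential is repulsive, so $a$ is positive and has no resonance. In the NaCs experiment of Ref. [9], no bound state appears for $a_d$ between about $-21000\,a_0$ and $12000\,a_0$. Proposals for Efimov physics accordingly work at large $a_d$ [13].

Here we remove this restriction. We shield two internal states at once, couple them weakly, and prepare every molecule in the lower of the two resulting superpositions. We show that one can then:

(i) keep the losses exponentially small in $\tilde B^{1/6}$, even on resonance,

(ii) sweep $a$ from its background value to $-\infty$ at fixed $a_d$, in particular at $a_d=0$, with no field-linked bound state present,

(iii) reach every real value of $a$ at that same $a_d$.

The scheme combines two known ideas. Resonances induced by a coherent coupling are familiar for atoms [14]. Simultaneous shielding of two vibrational states, with state-dependent interactions, was proposed for mixtures in Refs. [15,16], which are the closest earlier work. The underlying shield is that of Gorshkov *et al.* [6], and we reduce it to an effective potential as in Refs. [6,17]. The proof of (i) adapts optimal truncation [18] and complex deformation [19]. To our knowledge, (i)–(iii) have not been established before.

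We consider identical bosonic molecules with dipole moment $d$, rotational constant $B$ and reduced mass $\mu$, in a dc-field along $z$. Let $|0\rangle$, $|1\rangle$ and $|\bar1\rangle$ be the states correlating with $(j,m_j)=(0,0)$, $(1,1)$ and $(1,-1)$. The dc-field shifts $(1,0)$ out of resonance. The induced dipole $\hat d$ equals $d_0$ in $|0\rangle$ and $d_1$ in $|1\rangle$ and $|\bar1\rangle$. The transition dipole is $d_t$.

A $\sigma^+$ microwave with Rabi frequency $\Omega$ and detuning $\Delta>0$ couples $|0\rangle$ to $|1\rangle$. In the rotating-wave approximation the dressed states are $|+\rangle=c|0\rangle+s|1\rangle$, $|-\rangle=c|1\rangle-s|0\rangle$ and $|\bar1\rangle$, with

$$c^2=1-s^2=\tfrac12(1+\Delta/\Omega_e),\qquad \Omega_e=\sqrt{\Omega^2+\Delta^2}. \tag{1}$$

The states $|-\rangle$ and $|\bar 1\rangle$ lie below $|+\rangle$ by $\hbar\Omega_e$ and $c^2\hbar\Omega_e$. With $f=1-3\cos^2\theta$ and $X_k=|k0\rangle\langle0k|+\mathrm{h.c.}$, the resonant dipole-dipole interaction is

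$$4\pi\epsilon_0r^3V=f\Big[\hat d\otimes\hat d-\frac{d_t^2}{2}(X_1+X_{\bar1})\Big]+\frac32d_t^2\sin^2\theta\,\Big[e^{-2i\phi}\big(|10\rangle\langle0\bar1|+|01\rangle\langle\bar10|\big)+\mathrm{h.c.}\Big]. \tag{2}$$

Each molecule also carries a label $\sigma=\pm1$, for instance $v=0,1$, which $V$ conserves. The rotational frequencies of the two labels differ by $\kappa>0$, so their detunings are $\Delta-\sigma\kappa/2$. Two molecules in their upper dressed states interact at first order through

$$\big[\bar d_\sigma\bar d_{\sigma'}-d_t^2(cs)_\sigma(cs)_{\sigma'}\big]\frac{f}{4\pi\epsilon_0r^3},\qquad \bar d=c^2d_0+s^2d_1. \tag{3}$$

We work near the compensation detuning $\Delta_c$, at which $\bar d=d_tcs$.

A weak field couples the two labels. Its Rabi frequency is $\varepsilon\sin\chi/\hbar$, and its detuning from the line joining the two $|+\rangle$ states is $\varepsilon\cos\chi/\hbar$. For a pair with total pseudospin $\mathbf S$, it adds the term $\varepsilon T$, where

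$$T=1-\cos\chi\,S_z-\sin\chi\,S_x. \tag{4}$$

To treat all species together, we use the length $s_{r_3}=2\mu d^2/4\pi\epsilon_0\hbar^2$, the energy $s_{E_3}=\hbar^2/2\mu s_{r_3}^2$ and the constant $\tilde B=B/s_{E_3}$ of Ref. [2]. With $\tilde\Omega_e=\hbar\Omega_e/B$, our large parameter is

$$\Lambda=\frac{d_t}{d}\,(\tilde B\tilde\Omega_e)^{1/4}. \tag{5}$$

From now on lengths are in units of $r_6=(d_t/d)^2s_{r_3}/\Lambda$, energies in units of $E_6=\hbar^2/2\mu r_6^2=\hbar\Omega_e/\Lambda^2$, and times in units of $\hbar/E_6$. The Hamiltonian of the relative motion becomes

$$H=-\nabla^2+\Lambda^2H_0+\Lambda V+\varepsilon T. \tag{6}$$

Here $H_0$ contains the dressed energies in units of $\hbar\Omega_e$, measured for each label from its state $|+\rangle$. The operator $r^3V$ is now the right side of Eq. (2) divided by $d_t^2$. We keep the internal states that are symmetric under exchange, and all even partial waves.

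Two more parameters follow from Eq. (3). Define $\beta=(d_0-d_1)/d_t$ and $\nu=\beta\bar d/d_t+(c^2-s^2)/2>0$. Since $\partial c^2/\partial\Delta=2c^2s^2/\Omega_e$, the derivative of $\bar d^2-d_t^2c^2s^2$ with respect to $\Delta$ is $4c^2s^2\nu d_t^2/\Omega_e$. Expanding about $\Delta_c$ turns Eq. (3) into $(A-bS_z)f/r^3$, with

$$A=4c^2s^2\nu\Lambda\,\frac{\Delta-\Delta_c}{\Omega_e},\qquad b=2c^2s^2\nu\Lambda\,\frac{\kappa}{\Omega_e}. \tag{7}$$

We take $\Lambda$ large at fixed $A$, $b$, $\varepsilon$ and $\chi$. In the dressed basis of each label, $H_0$ and $V$ then differ by $O(1/\Lambda)$ from their label-independent values $\bar H_0$ and $\bar V$ at compensation.

Let $P$ project on the three channels with both molecules in $|+\rangle$, which form a pseudospin triplet, and let $Q=1-P$. Equation (2) couples $|{++}\rangle$ to four lower symmetrized states:

| State | Coupling times $r^3$, up to a phase | Gap in units of $\hbar\Omega_e$ |
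|---|---|---|
| $+\,-$ | $\sqrt2\,cs\,\nu f$ | $1$ |
| $-\,-$ | $c^2s^2(1+\beta^2)f$ | $2$ |
| $+\,\bar1$ | $3c^2s\sin^2\theta/\sqrt2$ | $c^2$ |
| $-\,\bar1$ | $3cs^2\sin^2\theta/\sqrt2$ | $1+c^2$ |

Write $\bar H_0^{-1}$ for the inverse on $Q$, extended by zero on $P$. The table gives $-P\bar V\bar H_0^{-1}\bar VP=w(\theta)/r^6$, with

$$w=w_1f^2+w_2\sin^4\theta,\qquad w_1=2c^2s^2\nu^2+\tfrac12c^4s^4(1+\beta^2)^2,\qquad w_2=\frac{9c^2s^2}{1+c^2}. \tag{8}$$

Since $f$ and $\sin\theta$ never vanish together, $w$ is strictly positive. The effective Hamiltonian of the triplet is

$$H_{\rm eff}=-\nabla^2+U+\varepsilon T,\qquad U=\frac{w(\theta)}{r^6}+(A-bS_z)\frac{f}{r^3}. \tag{9}$$

Its thresholds are $0$, $\varepsilon$ and $2\varepsilon$. The entrance channel is the lowest one, so the other two are closed. In the basis $S_z=1,0,-1$ it is

$$\xi=\big(\cos^2\tfrac\chi2,\ \tfrac{1}{\sqrt2}\sin\chi,\ \sin^2\tfrac\chi2\big),\qquad T\xi=0.$$

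Its dipolar tail is $\alpha f/r^3$, and its dipolar length, in the convention used for $s_{r_3}$, is

$$a_d=\alpha\,r_6,\qquad \alpha=A-b\cos\chi. \tag{10}$$

This length does not depend on $\varepsilon$.

The mechanism is clearest at $\alpha=0$ and $\chi=\pi/2$, where the lowest eigenvalue of $U+\varepsilon T$ is

$$\frac{w}{r^6}+\varepsilon-\sqrt{\varepsilon^2+\frac{b^2f^2}{r^6}}\ \ge\ \frac{w-b^2f^2/2\varepsilon}{r^6}. \tag{11}$$

The two sides agree at leading order for large $r$, so there is no $1/r^3$ tail. Lowering $\varepsilon$ deepens a van der Waals well, while the shield still dominates at small $r$.

We now justify Eq. (9) and bound the losses. We place the pair in a state-independent trap $\omega^2r^2$, with any $\omega>0$. In a weak trap the energy levels measure the scattering length [20]. The dipolar energy reaches the dressing gap at $r\sim\Lambda^{-1/3}$, and we let $r_c$ be any fixed multiple of this distance.

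Inside $r_c$ we assume only that no probability is created. Thus $e^{-i\mathcal Ht}$ is any norm-nonincreasing evolution whose generator acts as $H+\omega^2r^2$ on wavefunctions that vanish for $r<r_c$. This covers full absorption, partial absorption and long-lived complexes.

**Statement 1.** *Let $E_0$ be a nondegenerate level of $H_{\rm eff}+\omega^2r^2$, with normalized eigenfunction $\psi_0$. There are constants $C,\eta>0$, independent of $\Lambda$ and of the short-range physics, with the following property. For all large $\Lambda$ there are a real $E=E_0+O(1/\Lambda)$ and a normalized $\Psi=\psi_0+O(1/\Lambda)$ such that*

$$\big\|e^{-i\mathcal Ht}\Psi-e^{-iEt}\Psi\big\|\le C\,t\,\exp(-\eta\Lambda^{2/3})\qquad\text{for all }t\ge0. \tag{12}$$

At fixed $\tilde\Omega_e$ we have $\Lambda^{2/3}\propto\tilde B^{1/6}$, so this is claim (i). It bounds short-range and inelastic losses together, and it places no condition on $a$. For $0<\chi<\pi$ it always applies to the lowest level. That level is nondegenerate by the Perron-Frobenius theorem, because the off-diagonal elements of $T$ are nonpositive and connect the three channels.

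The proof builds a perturbation series and stops it near its smallest term. Put $K=-\nabla^2+\omega^2r^2$ and $Z=P+Q/\Lambda$. Equation (6) gives $Z(H+\omega^2r^2-E)Z=L+W$, with

$$\begin{aligned}L&=P\big[K+(A-bS_z)f/r^3+\varepsilon T-E\big]P+P\bar VQ+Q\bar VP+\bar H_0,\\ W&=\Lambda^{-1}\big(W_0+W_1/r^3\big)+\Lambda^{-2}Q(K-E)Q.\end{aligned} \tag{13}$$

The Hermitian matrices $W_0$ and $W_1$ are bounded uniformly in $\Lambda$. They are polynomials of degree at most two in $\mathbf r/r$.

Let $E$ lie in a small fixed real interval around $E_0$. Let $R=\sum_{k\ne0}|\psi_k\rangle\langle\psi_k|/(E_k-E)$ be the reduced resolvent of $H_{\rm eff}+\omega^2r^2$, and define

$$Y=P-\bar H_0^{-1}\bar VP,\qquad G=\bar H_0^{-1}+YRY^\dagger,\qquad \Psi_n=(-GW)^nY\psi_0.$$

Direct multiplication gives $LY=(H_{\rm eff}+\omega^2r^2-E)P$ and $L\bar H_0^{-1}=1-Y^\dagger$. Hence $L\Psi_0=(E_0-E)\psi_0$ and $LG=1-|\psi_0\rangle\langle\Psi_0|$. The series therefore telescopes:

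$$(L+W)\sum_{n=0}^N\Psi_n=\tau(E)\,\psi_0+W\Psi_N,\qquad \tau(E)=E_0-E+\sum_{n=0}^{N-1}\langle\Psi_0|W|\Psi_n\rangle. \tag{14}$$

The function $\tau$ is real, because $G$ and $W$ are symmetric.

To estimate the terms, let $\Phi=r^2+r^{-2}$ and $D=r\partial_r+3/2$, and let $\hat l$ multiply each partial wave by $l$. For real $z=(z_1,z_2,z_3)$ the operator

$$\mathcal U(z)=e^{iz_1\Phi}\,e^{iz_2\hat l}\,e^{z_3D}$$

is unitary. When $\mathcal U(z)\psi$ extends holomorphically to $|z_1|,|z_2|,|z_3|<\rho\le1$, we denote by $\|\psi\|_\rho$ the supremum of its $L^2$ norm there. An operator is bounded in this norm if its conjugate by $\mathcal U(z)$ has a bounded holomorphic extension. This holds for polynomials in $\mathbf r/r$. Each is a finite sum of bounded parts that shift $l$ by an integer $k$, and conjugation multiplies such a part by $e^{ikz_2}$.

We first show that $G$ is bounded in these norms. As $w>0$, the form domain $\mathcal D$ of $H_{\rm eff}+\omega^2r^2$ consists of the functions for which $\nabla\psi$, $r\psi$ and $\psi/r^3$ are square integrable. Conjugation replaces $r$ by $e^{z_3}r$ and $-\nabla^2$ by $e^{-2z_3}(-i\nabla-z_1\nabla\Phi)^2$. Since $|\nabla\Phi|\le2(r+r^{-3})$, it changes the Hamiltonian by a holomorphic map $\mathcal D\to\mathcal D^*$ of norm $O(|z|)$.

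Take a fixed circle that encloses our energy interval and no level other than $E_0$. On this circle, a Neumann series extends the conjugated resolvent holomorphically, as a map $\mathcal D^*\to\mathcal D$, up to some radius $\rho_*>0$. The same then holds for $R$ and $|\psi_0\rangle\langle\psi_0|$, which are contour integrals of the resolvent. Now $r^{-3}$ is bounded from $\mathcal D$ to $L^2$ and from $L^2$ to $\mathcal D^*$. Therefore $\|G\psi\|_\rho\le C\|\psi\|_\rho$ for all $\rho\le\rho_*$. Here and below, $C$ denotes constants independent of $\Lambda$.

We also have $\|\Psi_0\|_{\rho_*}<\infty$, after reducing $\rho_*$ if needed. Indeed, the functions $r^ke^{-\Phi}Y_{lm}$ have finite norm and form a complete set in each channel. Hence $\psi_0$ is proportional to the projection of one of them.

We next bound $W$. Derivatives of $\mathcal U(z)\psi$ with respect to $z_1$, $z_2$ and $z_3$ generate $\Phi$, $\hat l$ and $D$. By Cauchy's inequality, each of $r^{2}$, $r^{-2}$, $\hat l$ and $D$ therefore costs a factor $C/\delta$ when $\rho$ is reduced by $\delta$. The inequality $\|r^{-3}u\|^2\le\|r^{-2}u\|\,\|r^{-4}u\|$ shows that $r^{-3}$ costs $C/\delta^{3/2}$. The identity $\nabla^2=r^{-2}[D^2-2D+\tfrac34-\hat l(\hat l+1)]$ shows that $K$ costs $C/\delta^3$. Thus

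$$\|W\psi\|_{\rho-\delta}\le C\Big(\frac1{\Lambda\delta^{3/2}}+\frac1{\Lambda^2\delta^3}\Big)\|\psi\|_\rho. \tag{15}$$

Applying this $n$ times with $\delta=\rho_*/2n$ gives, for some $C_1\ge1$,

$$\|\Psi_n\|_{\rho_*/2}\le C\,\big(C_1n^{3/2}/\Lambda\big)^n\qquad\text{for }1\le n\le\Lambda^{2/3}. \tag{16}$$

We stop at $N=\lfloor(\Lambda/eC_1)^{2/3}\rfloor$. The terms with $1\le n\le N$ then sum to $O(1/\Lambda)$, and $\|W\Psi_N\|\le Ce^{-N}$. Moreover $\tau(E)=E_0-E+O(1/\Lambda)$ is real and continuous, so it vanishes at some $E=E_0+O(1/\Lambda)$. At that energy, $\Psi'=Z\sum_{n\le N}\Psi_n$ satisfies

$$\|(H+\omega^2r^2-E)\Psi'\|\le C\Lambda e^{-N}.$$

It remains to remove the inner region. Taking $z_1$ imaginary shows that $e^{\rho_*\Phi/5}\Psi'$ and $e^{\rho_*\Phi/5}D\Psi'$ have bounded norms. For $r<2r_c$, both $\Psi'$ and $D\Psi'$ thus have norm at most $C\exp(-\rho_*/20r_c^2)$, where $r_c^{-2}\propto\Lambda^{2/3}$. Multiply $\Psi'$ by a smooth radial cutoff that rises from 0 at $r_c$ to 1 at $2r_c$, and normalize. Derivatives of the cutoff cost only powers of $\Lambda$. The resulting state $\Psi$ obeys $\|(\mathcal H-E)\Psi\|\le C\exp(-\eta\Lambda^{2/3})$. Integrating the time derivative of $e^{-i(\mathcal H-E)t}\Psi$ gives Eq. (12) and completes the proof.

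We turn to the scattering length of $H_{\rm eff}$. It is defined by the zero-energy solution $\psi$ that tends to $\xi$ at infinity: the angular mean of $\xi\cdot\psi$ behaves as $1-a/r$.

For comparison, take a single shielded state, with potential $w/r^6+gf/r^3$. Its energy form is linear in $g$ and positive at $g=0$. It is therefore positive definite on an interval $g_-<g<g_+$ containing zero, and a field-linked state is bound for $g>g_+$. Inside this interval the scattering length $a_{\rm bg}(g)$ is finite, and $a_{\rm bg}(0)>0$. This is the restriction described in the introduction.

**Statement 2.** *Fix $b>0$ and $\alpha\in(g_-,g_+)$. Set $A=\alpha+b\cos\chi$, so that $a_d=\alpha r_6$ for all $\varepsilon$ and $\chi$.*

*(a) Let $0<\chi<\pi$ and $\alpha+b(1+\cos\chi)>g_+$. Then there are $\varepsilon_1>0$ and $\Gamma>0$ such that*

$$a=-\frac{\Gamma}{\varepsilon-\varepsilon_1}+O(1)\qquad\text{near }\varepsilon_1. \tag{17}$$

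*For $\varepsilon>\varepsilon_1$ there is no state below threshold, and $a$ increases strictly from $-\infty$ to $a_{\rm bg}(\alpha)$.*

*(b) If $\alpha+2b>g_+$, every real value of $a$ is obtained for some $\varepsilon$ and $\chi$.*

These are claims (ii) and (iii). To prove them, let $\mathcal X$ be the space of real, even, three-component functions that vanish at infinity and have finite norm

$$\|\varphi\|_{\mathcal X}^2=\int\big(|\nabla\varphi|^2+|\varphi|^2/r^6+\varphi\cdot T\varphi\big)\,d^3r.$$

Let $q_\varepsilon$ denote both the energy form of $H_{\rm eff}$ on $\mathcal X$ and the associated operator $\mathcal X\to\mathcal X^*$. Without its dipolar term, $q_\varepsilon$ is equivalent to $\|\cdot\|_{\mathcal X}^2$. The dipolar term is compact. At small $r$ it is negligible against $r^{-6}$, and at large $r$ against Hardy's bound $\int|\varphi|^2/r^2\le4\int|\nabla\varphi|^2$. Rellich's theorem applies in between. Hence $q_\varepsilon$ is invertible unless it has a kernel. By the analytic Fredholm theorem [21], if it is invertible for one $\varepsilon>0$, its inverse is meromorphic along $\varepsilon>0$.

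Let $\zeta(r)$ be a smooth function that is 0 near the origin and 1 at large $r$. The source $F=(-\nabla^2+U)\zeta\xi$ is $O(r^{-3})$, so it lies in $\mathcal X^*$ by Hardy's bound. The zero-energy solution is $\psi=\zeta\xi-q_\varepsilon^{-1}F$. Green's identity on a large ball gives $4\pi a=\int F\cdot\psi$, and so

$$4\pi a=I-\langle F|q_\varepsilon^{-1}|F\rangle,\qquad 4\pi\frac{da}{d\varepsilon}=\int\psi\cdot T\psi. \tag{18}$$

The constant $I=\int\zeta\,\xi\cdot F$ converges because $f$ has zero angular mean.

For $0<\chi<\pi$, the last integral in Eq. (18) is strictly positive for every nonzero solution. Otherwise $\psi=u\xi$ for a scalar function $u$. The part of the Schrödinger equation orthogonal to $\xi$ would then read $bfu\,(S_z-\cos\chi)\xi=0$, which forces $u=0$. Thus $a$ increases strictly between its poles.

For large $\varepsilon$, the form $q_\varepsilon$ is positive definite. If it were not, there would be $\varepsilon_n\to\infty$ and unit vectors $\varphi_n$ with $q_{\varepsilon_n}(\varphi_n)\le0$. Their dipolar energies would be bounded and would stay below a negative constant. Then $\int\varphi_n\cdot T\varphi_n\to0$, and by compactness a subsequence has a nonzero weak limit $u\xi$. By lower semicontinuity, $u$ has nonpositive energy in the single-channel potential with $g=\alpha$. This contradicts $g_-<\alpha<g_+$.

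When $q_\varepsilon$ is positive definite, $4\pi a$ is the minimum of $I+2\langle F|\varphi\rangle+q_\varepsilon(\varphi)$. Restricting to $\varphi=u\xi$ gives $4\pi a_{\rm bg}(\alpha)$, so $a\le a_{\rm bg}(\alpha)$. As $\varepsilon\to\infty$, the minimizers stay bounded and their weak limits have the form $u\xi$. Lower semicontinuity then gives $a\to a_{\rm bg}(\alpha)$.

For small $\varepsilon$, the form takes negative values. Indeed, the channel $S_z=-1$ has $g=A+b>g_+$, so it supports a state with some binding energy $E_b>0$. On this state $q_\varepsilon=-E_b+\varepsilon(1+\cos\chi)$. Since $q_\varepsilon$ increases with $\varepsilon$, it is positive definite exactly above a finite value

$$\varepsilon_1\ge\frac{E_b}{1+\cos\chi}. \tag{19}$$

At $\varepsilon_1$ the form is nonnegative and has a finite-dimensional kernel. We showed above that $\int\varphi\cdot T\varphi$ is positive definite on this kernel. Hence $q_\varepsilon^{-1}$ has a simple pole, whose residue is positive definite on the kernel.

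This pole appears in $a$ provided that $F$ is not orthogonal to the kernel. Replacing each $S_z$ component of a function by its absolute value cannot raise $q_\varepsilon$, because $U$ is diagonal and the off-diagonal elements of $T$ are nonpositive. The kernel therefore contains a nonzero $\varphi$ with nonnegative components. All components of $\xi$ are positive, so $|\varphi|\le C\,\xi\cdot\varphi$.

Let $y(r)/r$ be the angular mean of $\xi\cdot\varphi$. Projecting the Schrödinger equation on $\xi$ removes $T$ and gives

$$|y''|\le C\,(r^{-3}+r^{-6})\,y. \tag{20}$$

So $y$ is a nonzero solution of an equation $y''=k(r)y$ with $\int^\infty r|k|\,dr<\infty$. Such a solution either grows linearly or tends to a nonzero constant $y_\infty$ with $ry'\to0$ [22]. Linear growth is excluded because $\varphi$ vanishes at infinity. Green's identity then gives $\langle F|\varphi\rangle=-4\pi y_\infty\ne0$. This proves (a).

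For (b), the hypothesis of (a) holds at small $\chi>0$, which gives all values below $a_{\rm bg}(\alpha)$. At $\chi=0$ the channels decouple and $a=a_{\rm bg}(\alpha)$. Now take a target $a_*>a_{\rm bg}(\alpha)$. At $\chi=0$ the channel $S_z=-1$ binds, so we can choose a small $\varepsilon'$ for which $q_{\varepsilon'}$ is invertible and takes negative values.

In the eigenbasis of $T$, the space $\mathcal X$ does not depend on $\chi$, while $q_{\varepsilon'}$ and $F$ depend on it continuously. For small enough $\chi>0$ we therefore have $\varepsilon'<\varepsilon_1$ and $a(\varepsilon')<a_*$. As $\varepsilon$ increases from $\varepsilon'$, the scattering length rises continuously to $+\infty$ at its next pole, which occurs at or before $\varepsilon_1$. It passes through $a_*$, which proves (b).

The hypotheses can be made explicit. For the trial function $\cos^2\theta\,r^{-2}e^{-p/2r^2}$, the radial integrals are Gaussian in the variable $1/r$. The angular weight $\cos^4\theta$ gives $\langle f\rangle=-8/7$, $\langle f^2\rangle=12/7$ and $\langle\sin^4\theta\rangle=8/63$, and the mean of $l(l+1)$ is $8/3$. The single-channel energy is then

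$$\mathcal E(p)=\frac{53}{24p}-\frac{8g}{7\sqrt\pi\,p^{3/2}}+\frac{15\bar w}{8p^3},\qquad \bar w=\frac{12}{7}w_1+\frac{8}{63}w_2. \tag{21}$$

Take $dE_{dc}/B=1$, as in Ref. [6]. Perturbation theory in the dc-field gives $d_0\simeq0.299d$, $d_1\simeq0.099d$ and $d_t\simeq0.56d$. Compensation occurs at $c^2\simeq0.738$, where $\nu\simeq0.395$, $w_1\simeq0.084$, $w_2\simeq1.00$ and $\bar w\simeq0.272$. Setting $p=1$ in Eq. (21) shows that $g_+<4.3$. By Eq. (7), the whole real axis of $a$ is then available at $a_d=0$ once

$$(\tilde B\tilde\Omega_e)^{1/4}\,\frac{\kappa}{\Omega_e}>26. \tag{22}$$

This condition can be met with NaCs, for which $d=4.6$ D, $B/h=1.74$ GHz and $\mu=77.9$ u [7]. Its levels $v=0$ and $v=1$ have $\kappa/2\pi\simeq14.2$ MHz and can be coupled by a Raman transition [16]. The dc-field is 0.75 kV/cm. With $\Omega_e/2\pi=30$ MHz we obtain $\Lambda\simeq102$, $r_6\simeq2850\,a_0$, $E_6/h\simeq2.9$ kHz and $b\simeq7.4$. Thus $2b$ is more than three times the sufficient value.

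The ratio $\kappa/\Omega_e$ is not very small in this example, but the closed-channel state does not depend on the expansion in Eq. (7). With $v=0$ compensated, Eqs. (3) and (8) give $g\simeq12$ and a smaller $w$ for two $v=1$ molecules, so the state remains bound.

At $a_d=0$ and $\chi=\pi/2$, Eq. (21) with $p=1/2$ and Eq. (19) give $\varepsilon_1\gtrsim5$. Equation (11) gives $\varepsilon_1\le b^2/2w_1$. At leading order, the resonance therefore lies at a Raman Rabi frequency between about 14 kHz and 1 MHz. The fields must be stable, since the dressed Raman line moves by 1 kHz when $\Omega$ changes by about $4\times10^{-4}$ of its value, or $\Delta/2\pi$ by about 8 kHz.

These numbers are estimates. The model assumes pure circular polarization. It omits hyperfine structure, Raman photon scattering, long-range vibrational relaxation and off-resonant rotational levels, the nearest of which lies about $7\hbar\Omega_e$ away in this example. We have not evaluated the constants in Eq. (12), so the loss rate of a given species still calls for a close-coupling calculation.

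Within the model, the contact and dipolar interactions of shielded molecules become separate controls. At $a_d=0$, one can cross $a=0$ and approach the unitary limit without creating the field-linked bound state that drives three-body recombination [23].

---

[1] C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. **82**, 1225 (2010).

[2] L. Lassablière and G. Quéméner, Phys. Rev. Lett. **121**, 163402 (2018).

[3] T. Karman and J. M. Hutson, Phys. Rev. Lett. **121**, 163401 (2018).

[4] A. V. Avdeenkov and J. L. Bohn, Phys. Rev. Lett. **90**, 043006 (2003).

[5] X.-Y. Chen *et al.*, Nature **614**, 59 (2023).

[6] A. V. Gorshkov *et al.*, Phys. Rev. Lett. **101**, 073201 (2008).

[7] T. Karman, N. Bigagli, W. Yuan, S. Zhang, I. Stevenson, and S. Will, arXiv:2501.08095.

[8] N. Bigagli *et al.*, Nature **631**, 289 (2024).

[9] W. Yuan *et al.*, arXiv:2505.08773.

[10] H. J. Jóźwiak, I. Stevenson, S. Will, and T. Karman, arXiv:2606.09636.

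[11] R. R. W. Wang, arXiv:2601.21928.

[12] C. J. Ho, J. Dutta, B. Mukherjee, J. M. Hutson, and M. R. Tarbutt, arXiv:2602.03225.

[13] S. Singh and C. H. Greene, arXiv:2602.21433.

[14] P. Zhang, P. Naidon, and M. Ueda, arXiv:0901.0694; T. M. Hanna, E. Tiesinga, and P. S. Julienne, New J. Phys. **12**, 083031 (2010); O. Bleu, B. C. Mulkerin, C. R. Cabrera, J. Levinsen, and M. M. Parish, arXiv:2503.10976.

[15] H. J. Jóźwiak, H. Yang, E. Dizer, A. Christianen, and T. Karman, arXiv:2607.25777. See also B. Mukherjee and M. Tomza, arXiv:2607.29611.

[16] K. Feng, H. Yang, H. J. Jóźwiak, and T. Karman, arXiv:2607.25774.

[17] F. Deng *et al.*, Phys. Rev. Lett. **130**, 183001 (2023).

[18] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993); G. A. Hagedorn and A. Joye, Commun. Math. Phys. **223**, 583 (2001).

[19] J. Aguilar and J. M. Combes, Commun. Math. Phys. **22**, 269 (1971); J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

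[20] T. Busch, B.-G. Englert, K. Rzążewski, and M. Wilkens, Found. Phys. **28**, 549 (1998).

[21] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I* (Academic Press, 1980), Theorem VI.14.

[22] P. Hartman, *Ordinary Differential Equations* (Wiley, 1964), Chap. XI, Sec. 9.

[23] I. Stevenson *et al.*, Phys. Rev. Lett. **133**, 263402 (2024).
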